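# The sharp threshold for locating rotated templates in stationary Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** An image of side $L$ contains $N$ translated, rotated and amplitude-scaled copies of known templates in stationary Gaussian noise. Mor Waknin and Shkolnisky showed that a squared amplitude of order $\log(L^d/N)$ suffices to locate almost all copies with asymptotic false discovery rate (FDR) control. They showed that this order is necessary in one specially built model. We determine the exact constant for every identifiable template family and every mixing noise. It is given by the least Cameron–Martin norm of a *cluster* of copies. One procedure attains it without knowing $N$ or the amplitudes, and controls the FDR for every image size, every signal strength and every stationary Gaussian noise. Under a regularity condition we also find the limiting minimax risk inside the transition window. Finally, we find the sharp threshold for recovering every copy when $N$ is at most a small power of $L$.

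## 1. Model and previous results

We use the model of [1]. Write $|\cdot|$ for the sup norm on $\mathbb R^d$, and measure distances in it. Fix $B>0$, $0<\delta\le 2B$ and $s\ge B+3\delta/2$.

There are finitely many templates, each of unit $L^2$ norm and supported in the Euclidean ball of radius $B/2$ about the origin. Their rotations form a compact set $\mathcal U\subset L^2$. A *configuration* $X$ is a family, possibly empty or infinite, of copies $(\tau_i,u_i,b_i)\in\mathbb R^d\times\mathcal U\times(0,\infty)$ with $|\tau_i-\tau_k|\ge s$ for $i\neq k$. Its image is
$$x=\sum_i b_i\,u_i(\cdot-\tau_i).$$

A *test function* is a compactly supported $g\in L^2$. The noise is a centred Gaussian linear functional $g\mapsto z(g)$ with a known, translation-invariant law. Put $\sigma(g)^2=\operatorname{Var}z(g)$. We assume $\sigma(g)\le C_r\|g\|_2$ for $g$ supported in $[-r,r]^d$. This covers all the noise fields of [1], and also white noise. The noise is *mixing* if $\operatorname{Cov}(z(g),z(g'(\cdot-v)))\to0$ as $|v|\to\infty$, for all $g,g'$. Every field whose covariance tends to zero is mixing.

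The true centres lie in $\Omega=[-L/2,L/2]^d$, where $L\ge1$. We observe $y(g)=\langle x,g\rangle+z(g)$ for $g$ supported in $W=\Omega+[-B/2,B/2]^d$.

A procedure reports $R$ points. Copy $i$ is *detected* if some report $t$ has $|t-\tau_i|<\delta/2$. If $D$ of the $N$ copies are detected, set
$$\mathrm{FDR}=\mathbb E\frac{R-D}{\max(R,1)},\qquad \mathrm{FWER}=\mathbb P(R>D),\qquad \mathrm{Power}=\frac{\mathbb ED}{N}.$$
These agree with the definitions of [1] when reports are $\delta$-separated, as they are there and here.

Let $\Theta(N,b)$ be the set of configurations in $\Omega$ with $N$ copies, all of amplitude at least $b$. We assume it is nonempty. The minimax risk over all procedures, possibly randomized, is
$$\mathcal R=\inf\ \sup_{\Theta(N,b)}\,(\mathrm{FDR}+1-\mathrm{Power}).$$
Limits are as $L\to\infty$, with $N$ and $b$ depending on $L$. Put $\Lambda=\log_+(L^d/N)$.

**Previous results.** The best results I know for this model are those of [1], which improve on [2]. They use a rotation-invariant space $V$ of filters supported in the template ball. Put $a_V=\min_{\mathcal U}\|P_Vu\|_2$ and $\sigma_V=\max\{\sigma(g):g\in V,\|g\|_2=1\}$. Under localization and nondegeneracy assumptions on $V$, [1] proves the following.

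- Power tends to one if $b\to\infty$ and $b^2\ge 32(\sigma_V/a_V)^2(\Lambda+O(1))$. This is Corollary 3.8, as refined in the supplement.
- The FDR is asymptotically controlled, provided power tends to one (Proposition 3.10). This also needs either $N\to\infty$ and a variance bound, verified there for finite-range noise, or ergodicity and $N\asymp L^d$.
- All copies are found, with asymptotic FWER control, if $b^2\ge C\log L$ (Corollary 3.6).
- For one radial template and a noise built from it, the order $\Lambda$ is necessary (Proposition 3.12).

Sharp constants are known in related models. For a sparse sequence with independent Gaussian noise, see [3] for the risk $\mathcal R$ and [4] for exact recovery. See [5] for regression with a sparse Gram matrix, and [6] for detecting the presence of a bump in a stationary time series. These results do not cover the present problem.

## 2. New results

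For $U\subset\mathbb R^d$, the Cameron–Martin norm is
$$\|x\|_U=\sup\{\langle x,g\rangle:\ \operatorname{supp}g\subset U,\ \sigma(g)\le1\}\in[0,\infty].$$
The noise is not observed outside $W$, so each face of $\Omega$ has its own constant. Index the faces by $\phi\in\{-1,0,1\}^d$: face $\phi$ is the part of $\Omega$ where $t_a=\phi_aL/2$ whenever $\phi_a\ne0$. Its dimension $d_\phi$ is the number of zeros in $\phi$. Put
$$O_\phi=\{t:\phi_at_a\le0\ \text{for all }a\},\qquad W_\phi=O_\phi+[-B/2,B/2]^d,$$
$$\kappa_\phi=\inf\{\|x\|_{W_\phi}:\ X\text{ nonempty, centres in }O_\phi,\text{ amplitudes}\ge1\}.$$
Testing with $g=u_i(\cdot-\tau_i)$ gives $b_i\le C\|x\|_{W_\phi}$. Hence $\kappa_\phi\in(0,\infty]$. Write $\kappa=\kappa_0$ and $\Lambda_\phi=\log_+(L^{d_\phi}/N)$, and define
$$b^*=\max_\phi\frac{\sqrt{2\Lambda_\phi}}{\kappa_\phi},\qquad 
b^{**}=\max_\phi\frac{\sqrt{2d_\phi\log L}+\sqrt{2\log N}}{\kappa_\phi}.$$
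For $N\ge L^{d-1}$ we have simply $b^*=\sqrt{2\Lambda}/\kappa$.

Call two configurations *$\theta$-apart* if every centre of one is at distance at least $\theta$ from every centre of the other. Our power results assume noiseless identifiability:

**(I)** If two configurations with bounded amplitudes are $\delta/2$-apart and have the same image, then both are empty.

The template condition by which [1] verifies its localization assumption implies (I); see Section 9.

Section 4 defines an *FDR rule* and an *FWER rule* at level $\alpha\in(0,1)$. Both are non-randomized, and neither uses $N$ or $b$.

**Theorem 1 (error control).** For every noise, every $L\ge1$ and every configuration in $\Omega$, the FDR rule has $\mathrm{FDR}\le\alpha$ and the FWER rule has $\mathrm{FWER}\le\alpha$.

**Theorem 2 (sharp threshold).** Fix $\varepsilon>0$.

(a) Assume (I), $b\to\infty$ and $b\ge b^*+\varepsilon\sqrt\Lambda$. For every noise, the power of the FDR rule tends to one uniformly on $\Theta(N,b)$, and $\mathcal R\to0$.

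(b) Assume mixing noise, $N\to\infty$, $\Lambda\to\infty$ and $0<b\le b^*-\varepsilon\sqrt\Lambda$. Then $\mathcal R\to1$. In particular, a procedure with $\mathrm{FDR}\le\alpha+o(1)$ on $\Theta(N,b)$ has worst-case power at most $\alpha+o(1)$.

The next result needs regularity.

**(R)** We have $\sigma(g)^2=\int|\hat g|^2f$, where $f$ is even and $C^1$, has bounded gradient, and satisfies $f\asymp(1+\|\omega\|^2)^{-\nu}$ for some $\nu\ge0$. The templates lie in the Sobolev space $H^{\nu'}$ for some $\nu'>\nu$.

The noise part of (R) holds for white noise and for Matérn noise, including the noise simulated in [1]. Let $\Phi$ be the standard normal distribution function.

**Theorem 3 (transition window).** Assume (I), (R), $N\to\infty$ and $\Lambda\to\infty$. Let $b=(\sqrt{2\Lambda}+c)/\kappa$ with $c\in\mathbb R$ fixed. Suppose that $\sqrt{2\Lambda_\phi}/\kappa_\phi\le(1-\varepsilon)b$ for some fixed $\varepsilon>0$ and all $\phi\ne0$, which is automatic if $N\ge L^{d-1}$. Then
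$$\mathcal R\to1-\Phi(c).$$
With the filter banks of Section 7, the FDR rule has power at least $\Phi(c)-o(1)$ on $\Theta(N,b)$.

**Theorem 4 (recovering every copy).** Assume (I). There is a constant $C_*$ such that the following hold for each fixed $\varepsilon>0$.

(a) Fix an integer $l\ge2$. Suppose $\sqrt{1-l^{-2}}\,b\ge b^{**}+\varepsilon\sqrt{\log L}$ and $b\ge C_*l\sqrt{\log N}$. Then both rules have $\inf_{\Theta(N,b)}\mathbb P(D=N)\to1$.

(b) Suppose $b\ge\max(b^{**}+\varepsilon\sqrt{\log L},\,C_*\sqrt{\log N})$. Then a third rule, which also does not use $N$ or $b$, has $\inf_{\Theta(N,b)}\mathbb P(R=D=N)\to1$.

(c) Suppose the noise is mixing and $\kappa<\infty$. There is $\beta>0$, independent of $\varepsilon$, such that $b^{**}$ is the sharp threshold whenever $N\to\infty$ and $N\le L^\beta$. That is, $C_*\sqrt{\log N}\le b^{**}$, and if $0<b\le b^{**}-\varepsilon\sqrt{\log L}$, then every procedure has $\inf_{\Theta(N,b)}\mathbb P(R=D=N)\to0$.

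**Comparison with [1].** Error control is now non-asymptotic, and needs no condition on signal strength or on the decay of correlations. The lower bound holds for all templates and all mixing noises, and it matches the upper bound. Testing with $g=(P_Vu_i)(\cdot-\tau_i)$ gives $\kappa_\phi\ge a_V/\sigma_V$, so
$$(b^*)^2\le2(\sigma_V/a_V)^2\Lambda .$$
Thus the leading constant in the required squared amplitude falls by a factor of at least 16, for every $V$.

The rules differ from those of [1]. Some of their constants come from compactness, and I make no claim about computational cost. The constant for recovering every copy when $N>L^\beta$ is not determined here.

**Credit for ideas.** Screening followed by cleaning appears in [5, 7]. Splitting Gaussian data with auxiliary noise is from [8, 9], and randomization is used for peak inference in [10]. The e-BH rule is from [11], and derandomization by averaging e-values is from [12]. The constant $\kappa$ is analogous to the minimum distance in [13] and to the signal cancellation constants in [5]. The block prior in Section 6 follows [1, 3].

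## 3. Two deterministic lemmas

We use the following compactness fact. Every sequence of configurations has a subsequence that converges locally, copy by copy, to an $s$-separated limit with amplitudes in $[0,\infty]$. This follows by a diagonal argument, since $\mathcal U$ is compact and a bounded set holds boundedly many centres. If all limiting amplitudes are finite, the images converge in $L^2_{\rm loc}$.

### Screening

Fix *filter banks* $G_1\subset G_2\subset\cdots$ as follows. The bank $G_n$ has at most $n$ elements, each supported in $[-n,n]^d$ and with $\sigma(g)\le1$. For each rational box, the members of $\bigcup G_n$ supported in that box are $L^2$-dense among the functions supported there with $\sigma(g)\le 1$. Such banks exist by separability.

Write $g_t=g(\cdot-t)$, and let $\gamma_n(t)=\#\{a:|t_a|\ge L/2-n\}$.

**Lemma 5.** Fix numbers $0<\kappa'_\phi<\kappa_\phi$. There is $n_0$ such that the following holds for $n,L\ge n_0$. Let $X$ be a configuration in $\Omega$ with amplitudes at least $b$, and let $t\in\Omega$ be within distance 1 of a centre. Then there are $\phi$ and $g\in G_n$ with
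$$\gamma_n(t)\ge d-d_\phi,\qquad \operatorname{supp}g_t\subset W,\qquad \langle x,g_t\rangle>\kappa'_\phi b .$$

*Proof.* By scaling, take $b=1$. The conclusion is monotone in $n$. So if the lemma fails, then for each $n$ there is a counterexample $(X_n,t_n)$ with $L_n\ge n$.

Pass to a subsequence along which each $t_{n,a}$ has constant sign and $L_n/2-|t_{n,a}|\to\rho_a\in[0,\infty]$. Let $\phi_a$ be that sign if $\rho_a<\infty$, and $0$ otherwise. Eventually $\gamma_n(t_n)\ge d-d_\phi$.

Translate by $-t_n$ and pass to a local limit $X$. It is nonempty, has amplitudes in $[1,\infty]$, and has centres in the translate $O=\{t:\phi_at_a\le\rho_a\ \forall a\}$ of $O_\phi$. Put $W'=O+[-B/2,B/2]^d$. Each compact subset of the interior of $W'$ eventually lies in the translated observation window.

Suppose all amplitudes of $X$ are finite. Then $\|x\|_{W'}>\kappa'_\phi$. By truncation and density, some $g\in\bigcup G_n$, supported in the interior of $W'$, has $\langle x,g\rangle>\kappa'_\phi$. The same holds for $x_n$ when $n$ is large, a contradiction.

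Otherwise $X$ has a copy $(\tau,u,\infty)$. Choose $g\in\bigcup G_n$ supported in $\tau+(-B/2,B/2)^d$ with $\langle u(\cdot-\tau),g\rangle>0$. Since $s>B$, eventually only one copy of $X_n$ meets the support of $g$. Hence $\langle x_n,g\rangle\to\infty$, again a contradiction. ∎

### Certifying a location

Let $h=2^{-p}\le\delta/4$, with $p\ge1$ an integer. A *pixel* is a cube $Q=hm+[0,h)^d$ with $m\in\mathbb Z^d$. Choose $c_0>0$ so that $c_0\,\sigma(1_{Q\cap W})\le1$ for all $Q$ and $L$. For a linear functional $v$, define the seminorm
$$[v]_t=\max_Q\frac{c_0\,|v(1_{Q\cap W})|}{1+\operatorname{dist}(t,Q)} .$$
For $r\ge1$, a union bound gives
$$\mathbb P([z]_t>r)\le 2e^{-r^2/2}\sum_Qe^{-\operatorname{dist}(t,Q)}\le Ce^{-r^2/2}.\tag{1}$$
Therefore $C_0=\sup_{L,t}\mathbb E\exp([z]_t^2/4)$ is finite.

Call $t$ *null* for a configuration if all its centres are at distance at least $\delta/2$ from $t$.

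**Lemma 6.** Under (I), there are $p$ and $c_1>0$ with the following property. Let $X,X'$ be configurations in $\Omega$, let $(\tau,u,b)\in X$, and let $|t-\tau|\le h$. If $t$ is null for $X'$, then $[x-x']_t\ge c_1b$.

No bound on ratios of amplitudes is assumed.

*Proof.* Put $\theta=\delta/2-h$. We first show that the following holds for large $p$.

*Claim.* Let $Y,Y'$ be $\theta$-apart, with images $v,v'$. Suppose one of their copies has centre $\tau_0$ and amplitude $a$, and every copy of $Y\cup Y'$ centred within distance $p$ of $\tau_0$ has amplitude at most $2a$. Then some pixel $Q$ within distance $p$ of $\tau_0$ has $|\int_Q(v-v')|\ge ah^d/p$.

Suppose the claim fails for infinitely many $p$. Scale so that $a=1$, translate by an integer vector so that $\tau_0\in[0,1]^d$, and pass to local limits. The limits are $\delta/2$-apart and have amplitudes in $[0,2]$, one of which equals 1. Their images have the same integral over every dyadic cube, so they are equal. Deleting the copies of amplitude zero gives a contradiction to (I). This proves the claim; fix such a $p$.

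Call a copy of $X$ or $X'$ *matched* if the other configuration has a centre at distance less than $\theta$ from its centre. The unmatched copies form configurations $Y,Y'$ that are $\theta$-apart. The copy at $\tau$ is unmatched, because $t$ is null for $X'$.

A matched centre and an unmatched centre are at distance at least $s-\theta>B+\delta$. So no pixel meets the supports of both a matched and an unmatched copy. Consequently $\int_Q(x-x')=\int_Q(v-v')$ whenever the right side is nonzero.

Start at the copy at $\tau$. While some copy of $Y\cup Y'$ within distance $p$ has more than twice the current amplitude, move to it. The configurations are finite, so this stops after some $k\ge0$ steps. The claim then gives a pixel with
$$\operatorname{dist}(t,Q)\le h+(k+1)p,\qquad \Big|\int_Q(x-x')\Big|\ge2^kbh^d/p .$$
Since $1+h+(k+1)p\le3p2^k$, we may take $c_1=c_0h^d/(3p^2)$. ∎

Fix this $p$. If (I) fails, any admissible $p$ serves for Theorem 1. Let $\mathbb T=h\mathbb Z^d\cap\Omega$. For each true centre $\tau_i$, choose $t_i\in\mathbb T$ with $|t_i-\tau_i|\le h$. Define
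$$T_t(v)=\inf\{[v-x']_t:\ X'\text{ is a configuration in }\Omega\text{ for which }t\text{ is null}\}.$$
This is a Lipschitz function of finitely many pixel values. From now on, "null" refers to the true configuration. For any $a>0$ and any functional $\zeta$, the definition and Lemma 6 give
$$T_t(ax+\zeta)\le[\zeta]_t\ \text{ for null }t,\qquad T_{t_i}(ax+\zeta)\ge c_1ab_i-[\zeta]_{t_i}.\tag{2}$$
Only the second inequality uses (I). Since $h+3\delta/2<2\delta\le s$, we also have:

**(G)** A non-null point within distance $\delta$ of $t_i$ detects copy $i$. Any point is within distance $\delta$ of at most $2^d$ of the points $t_i$.

## 4. The procedure and its error control

For integers $j,n\ge1$, put $\lambda_{j,n}(t)=\sqrt{2(j-\gamma_n(t)\log L)_+}$. Define the screened set
$$S_{j,n}(v)=\{t\in\mathbb T:\ v(g_t)>\lambda_{j,n}(t)\text{ for some }g\in G_n\text{ with }\operatorname{supp}g_t\subset W\}.$$

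Let $z'$ be an independent copy of the noise. For an integer $l\ge1$, put $a_l=\sqrt{1-l^{-2}}$ and
$$y_l^+=a_ly+z'/l,\qquad y_l^-=y/l-a_lz' .$$
Then $y_l^+=a_lx+z_l^+$ and $y_l^-=x/l+z_l^-$. The noises $z_l^\pm$ are jointly Gaussian and uncorrelated, hence independent, and each has the law of $z$.

The weights $w_{jnl}=[j(j+1)\,n(n+1)\,l(l+1)]^{-1}$ sum to one. With $0/0=0$, define for $t\in\mathbb T$
$$\mathcal E(t)=\frac1{C_0}\sum_{j,n,l\ge1}w_{jnl}\ \mathbb E\left[\frac{1\{t\in S_{j,n}(y_l^+)\}}{|S_{j,n}(y_l^+)|}\,\exp\!\big(T_t(y_l^-)^2/4\big)\ \Big|\ y\right].$$
The conditional expectation integrates out $z'$, so $\mathcal E(t)$ is a function of the data alone.

Scan $\mathbb T$ in decreasing order of $\mathcal E$, breaking ties in a fixed way. *Keep* a point if it is at distance at least $\delta$ from all points kept before it.

- The **FWER rule** reports the kept points with $\mathcal E\ge1/\alpha$.
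- The **FDR rule** finds the largest $\hat k\ge1$ such that at least $\hat k$ kept points have $\mathcal E\ge1/(\alpha\hat k)$, and reports those points. If there is no such $\hat k$, it reports nothing.

The FDR rule reports every point that the FWER rule reports.

**Proof of Theorem 1.** For null $t$, (2) gives $\mathbb E\exp(T_t(y^-_l)^2/4)\le C_0$. This exponential is independent of $y_l^+$. Also $\sum_t1\{t\in S\}/|S|\le1$ for every set $S$. Therefore
$$\mathbb E\sum_{t\text{ null}}\mathcal E(t)\le1.\tag{3}$$
Reports are $\delta$-separated, so $R-D$ is the number of null reports. For the FDR rule, every report has $\alpha\mathcal E(t)\ge1/\hat k\ge1/R$. Hence
$$\frac{R-D}{\max(R,1)}\le\alpha\sum_{t\text{ null}}\mathcal E(t).$$
For the FWER rule, the same quantity bounds $1\{R>D\}$. Now take expectations and use (3). ∎

## 5. Power

Let $\mathcal N_n$ be the set of grid points within distance $n+B$ of a true centre. Outside $\mathcal N_n$, the filters of $G_n$ see only noise. At most $Cn^dL^{d-\gamma}$ grid points have $\gamma_n(t)=\gamma$. Noise alone selects each of them with probability at most $ne^{-j}L^\gamma$. So, for every $a\ge0$,
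$$|\mathcal N_n|\le Cn^dN,\qquad \mathbb E\,|S_{j,n}(ax+z)\setminus\mathcal N_n|\le Cn^{d+1}L^de^{-j}.\tag{4}$$

**Proposition 7.** Assume (I) and $b\to\infty$. Put $j=\lfloor\Lambda\rfloor+1$ and $l=\lceil b^{2/3}\rceil$, and let $n=n(L)$. Suppose $j$ and $n$ are bounded by a fixed power of $b$. Put $S=S_{j,n}(y_l^+)$. Then, uniformly on $\Theta(N,b)$, the FDR rule has
$$\mathrm{Power}\ge\min_i\mathbb P(t_i\in S)-o(1).$$

*Proof.* Call the minimum $\pi$. Consider the events
$$A_i=\{t_i\in S,\ \ |S|\le b\,n^{d+1}N,\ \ [z_l^-]_{t_i}\le c_1b/(2l)\}.$$
By (4), $\mathbb E|S|\le Cn^{d+1}N$. Markov's inequality and (1) give $\mathbb P(A_i)\ge\pi-o(1)$.

Keep only the term $(j,n,l)$ in the definition of $\mathcal E$, and use (2). This gives
$$\mathcal E(t_i)\ge\frac{K^2}N\,\mathbb P(A_i\mid y),\qquad K^2:=\frac{w_{jnl}\exp\big(c_1^2b^2/(16l^2)\big)}{C_0\,b\,n^{d+1}}\longrightarrow\infty .$$
A random variable $Z\in[0,1]$ satisfies $\mathbb P(Z\ge1/K)\ge\mathbb EZ-1/K$. Hence $\mathbb P(\mathcal E(t_i)\ge K/N)\ge\pi-o(1)$.

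Call a grid point *high* if $\mathcal E\ge K/N$. If $t_i$ is high, then some high kept point lies within distance $\delta$ of it. By (G), that point either detects copy $i$ or is null. By (3), the expected number of high null points is at most $N/K$. Let $D^*$ be the number of copies detected by high kept points. Using (G) again,
$$\mathbb ED^*\ge N(\pi-o(1))-2^dN/K .$$
If $D^*\ge N/(\alpha K)$, then every high point has $\mathcal E\ge1/(\alpha D^*)$. In that case $\hat k\ge D^*$, and all high kept points are reported. So $D\ge D^*-N/(\alpha K)$ in every case. Take expectations. ∎

For these values of $j$ and $l$, we have $a_lb=b-o(1)$, and
$$\gamma_n(t)\ge d-d_\phi\ \Longrightarrow\ \lambda_{j,n}(t)^2\le2\Lambda_\phi+2.\tag{5}$$

**Proof of Theorem 2(a).** Define $\kappa'_\phi$ by $1/\kappa'_\phi=1/\kappa_\phi+\varepsilon/2$, and take $n=n_0$ from Lemma 5. Proposition 7 applies because $\Lambda\le b^2/\varepsilon^2$. Since $b^*\le C\sqrt\Lambda$, there is a fixed $\varepsilon'>0$ with
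$$\sqrt{2\Lambda_\phi}/\kappa'_\phi\le b^*+\varepsilon\sqrt{\Lambda/2}\le(1-\varepsilon')b\qquad\text{for all }\phi .$$
Take $\phi$ and $g$ from Lemma 5 at $t_i$. The variable $y_l^+(g_{t_i})$ has variance at most one. By (5), its mean exceeds $\lambda_{j,n}(t_i)$ by at least $\varepsilon'\kappa'_\phi b-O(1)$, which tends to infinity. So $\min_i\mathbb P(t_i\in S)\to1$, and the power tends to one.

With Theorem 1, this gives $\limsup\mathcal R\le\alpha$ for every $\alpha>0$. ∎

## 6. The lower bound

We use the Cameron–Martin theorem in the following form. Suppose $\|x\|_U=\mu<\infty$. Then the $L^2$-closure of $\{z(g):\operatorname{supp}g\subset U\}$ contains a variable $\xi\sim N(0,\mu^2)$ with $\mathbb E[\xi z(g)]=\langle x,g\rangle$ for all such $g$. The likelihood ratio of $x+z$ to $z$, observed on $U$, is $\exp(\xi-\mu^2/2)$.

**Lemma 8.** Suppose the noise is mixing. A configuration in $O_\phi$ with amplitudes at least 1 and $\|x\|_{W_\phi}<\infty$ is finite.

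*Proof.* We have $b_i=\mathbb E[\xi\, z(u_i(\cdot-\tau_i))]$. Approximate $\xi$ by a variable $z(g)$, and $\mathcal U$ by a finite set. Mixing then shows that $\mathbb E[\xi\,z(u(\cdot-\tau))]\to0$ as $|\tau|\to\infty$, uniformly in $u\in\mathcal U$. Since $b_i\ge1$, the centres lie in a bounded set. ∎

**Slots.** Fix a finite configuration $X_0$ in $O_\phi$ with $k\ge1$ copies of amplitude at least 1. Let $H$ be a large constant. Take a lattice of spacing $H$ in face $\phi$, and keep the points $v$ whose free coordinates lie in $[-L/4,L/4]$. A *slot* is a cube $v+[-H/2,H/2)^d$. There are $\asymp L^{d_\phi}$ slots.

To *occupy* a slot is to place in it the translate of $X_0$ by $v$, with amplitudes multiplied by $b$. For $H$ and $L$ large, occupying any set of slots gives a configuration in $\Omega$, and a report can detect only copies in its own slot.

We will occupy $m=\lfloor N/k\rfloor$ slots. The remaining $N-mk<k$ copies are fixed, and are placed in reserved slots that play no further role. The result lies in $\Theta(N,b)$.

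**Proposition 9.** Suppose $N\to\infty$, $\Lambda_\phi\to\infty$, and $b\|x_0\|_{W_\phi}\le\mu:=\sqrt{2\Lambda_\phi}+c$ for a fixed $c\in\mathbb R$. Then $\liminf\mathcal R\ge1-\Phi(c)$.

*Proof.* Form $m$ disjoint blocks of $q\asymp L^{d_\phi}/N$ slots. Occupy one uniformly chosen slot in each block, independently. We bound the average risk of an arbitrary procedure.

Fix $A>1$. Call a block *crowded* if it contains more than $A^2k$ reports. Call it a *success* if it is not crowded and its occupied slot contains a report. Let $Z$ be the number of successes.

If $R>AN$, then $(R-D)/R\ge1-1/A$. If $R\le AN$, then at most $N/(Ak)$ blocks are crowded, so $D\le k+N/A+kZ$. In both cases,
$$\frac{R-D}{\max(R,1)}+1-\frac DN\ \ge\ 1-\frac1A-\frac kN-\frac{kZ}N.\tag{6}$$

Fix a block and condition on the choices in all other blocks. Let $P_v$ be the law of the data when slot $v$ of this block is occupied. Let $P_\varnothing$ be the law when the block is empty. Since $W\subset v+W_\phi$, the log-likelihood ratio of $P_v$ to $P_\varnothing$ has law $N(\mu_v^2/2,\mu_v^2)$ under $P_v$, for some $0<\mu_v\le\mu$.

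Let $F_v$ be the event that the block is not crowded and slot $v$ contains a report. Then $\sum_v1_{F_v}\le A^2k$. Put $\vartheta=q/(A^3k)$, which eventually exceeds 1. Splitting according to whether the likelihood ratio exceeds $\vartheta$ gives
$$P_v(F_v)\le\vartheta P_\varnothing(F_v)+\Phi\Big(\frac{\mu_v}2-\frac{\log\vartheta}{\mu_v}\Big).$$
The last term increases with $\mu_v$. Averaging over $v$, the block is a success with probability at most
$$\frac1A+\Phi\Big(\frac\mu2-\frac{\log\vartheta}\mu\Big).$$
Since $\log\vartheta=\Lambda_\phi+O(1)$, the argument of $\Phi$ tends to $c$. Taking expectations in (6) gives $\liminf\mathcal R\ge1-\Phi(c)-2/A$. Let $A\to\infty$. ∎

**Proof of Theorem 2(b).** By passing to subsequences, we may assume that one $\phi$ attains $b^*$. Since $b^*\ge\varepsilon\sqrt\Lambda\to\infty$, we have $\kappa_\phi<\infty$ and $\Lambda_\phi\to\infty$. Since $b^*\le C\sqrt\Lambda$, we have $b\le(1-\varepsilon')b^*$ for a fixed $\varepsilon'>0$.

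By Lemma 8, we can choose a finite $X_0$ with $\|x_0\|_{W_\phi}\le(1+\varepsilon')\kappa_\phi$. Then $b\|x_0\|_{W_\phi}\le(1-\varepsilon'^2)\sqrt{2\Lambda_\phi}$. So Proposition 9 applies for every $c$, and $\liminf\mathcal R\ge1$. Reporting nothing has risk 1. ∎

## 7. The transition window

Assume (R), and use the unitary Fourier transform. Then $\sigma(g)\le C_1\|g\|_2$ for all $g$, and the noise is mixing by the Riemann–Lebesgue lemma. For a finite configuration, Cauchy–Schwarz and density give
$$\|x\|_{\mathbb R^d}^2=\int|\hat x|^2/f<\infty.\tag{7}$$
In particular, every $\kappa_\phi$ is finite. We need a quantitative form of Lemma 5.

**Lemma 10.** There is $A\ge1$ with the following property. For every small $\eta>0$ there is a set $\Gamma_\eta$ of at most $\eta^{-A}$ test functions, each supported in $[-\eta^{-A},\eta^{-A}]^d$ and with $\sigma(g)=1$, such that
$$\max_{g\in\Gamma_\eta}\langle x,g\rangle\ge\kappa-C\eta$$
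for every configuration with amplitudes at least 1 and a centre in $[-1,1]^d$.

*Proof.* Fix an integer $K\ge(2C_1\kappa)^2$. Let $\rho$ be a large fixed power of $1/\eta$. Call a copy *near* if $|\tau_i|\le(K+1)\rho$. All filters below are finally divided by their value of $\sigma$.

*Case 1: there are at least $K$ near copies, or some near copy has amplitude at least $K$.* By compactness, there is a fixed finite set of translated elements of $\mathcal U$ with the following property. Each $u_i(\cdot-\tau_i)$ has inner product at least $1/2$ with an integer translate $\psi_i$ of one of them, centred within $(s-B)/2$ of $\tau_i$. The $\psi_i$ are orthonormal, and each is orthogonal to all other copies.

Use the sum of $K$ of the $\psi_i$, or the single $\psi_i$ of the strong copy. The normalized response is at least $\sqrt K/(2C_1)\ge\kappa$. There are $\rho^{O(1)}$ such filters.

*Case 2: otherwise.* One of the $K$ shells $i\rho<|\tau|\le(i+1)\rho$, $1\le i\le K$, contains no centre. Let $X_0$ consist of the copies enclosed by that shell. It is nonempty, and it has fewer than $K$ copies, each of amplitude less than $K$. All other centres are farther than $\rho$ from its centres.

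Let $0\le\chi\le1$ be smooth, even, compactly supported, and equal to 1 on the unit ball. Put $M=\eta^{-1/(2\nu'-2\nu)}$. Define
$$\hat\psi_u(\omega)=\chi(\omega/M)\,\hat u(\omega)/f(\omega),\qquad \psi=\sum_{X_0}b_i\,\psi_{u_i}(\cdot-\tau_i).$$
Let $a=\langle x_0,\psi\rangle=\int\chi(\omega/M)|\hat x_0|^2/f$. By (7) and the Sobolev assumption,
$$\kappa^2-C\eta\le a\le C,\qquad \int|\hat\psi|^2f\le a .$$

The functions $\hat u$ and $\nabla\hat u$ are uniformly bounded. On the support of $\chi(\cdot/M)$, both $1/f$ and its gradient are at most $M^{O(1)}$. Hence $\|\psi_u\|_2$, $\|\nabla\psi_u\|_2$ and $\||t|\psi_u\|_2$ are at most $M^{O(1)}$. Likewise, $\psi_u\in L^2$ is an $M^{O(1)}$-Lipschitz function of the rotation.

Round the amplitudes, rotations and centres in $\psi$ to nets whose mesh is a high power of $\eta$. Truncate each summand at distance $\rho/2$ from its centre. If the powers are high enough, the result $\psi'$ satisfies $\|\psi'-\psi\|_2\le\eta$. Its support misses all copies outside $X_0$. Therefore
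$$\frac{\langle x,\psi'\rangle}{\sigma(\psi')}\ge\frac{a-C\eta}{\sqrt a+C_1\eta}\ge\kappa-C'\eta .$$
There are $\eta^{-O(1)}$ possible functions $\psi'$. ∎

Choose the banks so that $G_n$ contains $\Gamma_{2^{-i}}$ for all large $i$ with $2^{iA}\le n/4$. This uses at most $n/2$ elements, which leaves room for the dense family of Section 3.

**Proof of Theorem 3.** *Upper bound.* Apply Proposition 7 with $n$ equal to a large fixed power of $\lceil b\rceil$, so that $G_n\supset\Gamma_\eta$ for some $\eta\le b^{-2}$.

Suppose $\gamma_n(t_i)=0$. Then all filters of $G_n$ at $t_i$ are supported in $W$. For one of them, $y_l^+(g_{t_i})$ has variance 1 and mean at least
$$a_lb(\kappa-C\eta)=\sqrt{2\Lambda}+c-o(1).$$
The threshold is $\sqrt{2j}=\sqrt{2\Lambda}+o(1)$. So $\mathbb P(t_i\in S)\ge\Phi(c)-o(1)$.

Suppose $\gamma_n(t_i)\ge1$. Since $\Lambda\le d\log L$, we have $\lambda_{j,n}(t_i)^2\le2(1-1/d)\Lambda+2$. Use this for $\phi=0$, and use (5) and the hypothesis for $\phi\neq0$. We obtain a fixed $\varepsilon'>0$ such that, for large $L$,
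$$\lambda_{j,n}(t_i)\le(1-\varepsilon')\kappa_\phi b\qquad\text{whenever }\gamma_n(t_i)\ge d-d_\phi .$$
Lemma 5 with $\kappa'_\phi=(1-\varepsilon'/2)\kappa_\phi$ now gives $\mathbb P(t_i\in S)\to1$.

The power is therefore at least $\Phi(c)-o(1)$. Since $\alpha$ is arbitrary, $\limsup\mathcal R\le1-\Phi(c)$.

*Lower bound.* Take a minimizing sequence for $\kappa$, translated to have a centre at the origin. Its amplitudes are bounded, because $b_i\le C\|x\|_{\mathbb R^d}$. A local limit $X_0$ has $\|x_0\|_{\mathbb R^d}\le\kappa$, because the norm is a supremum of functionals continuous on $L^2_{\rm loc}$. By Lemma 8, $X_0$ is finite. Apply Proposition 9 with $\phi=0$. ∎

## 8. Proof of Theorem 4

Take $C_*=8/c_1$, $n=\lceil\log L\rceil$ and $j=\lceil d\log L+(d+2)\log n\rceil$.

Let $a>0$ satisfy $ab\ge b^{**}+\varepsilon\sqrt{\log L}$. We first show that, with probability tending to one,
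$$\{t_1,\dots,t_N\}\subset S_{j,n}(ax+z)\subset\mathcal N_n,\tag{8}$$
$$\max_{t\in\mathcal N_n}[z]_t\le\sqrt{2\log N}+n^{1/4}.\tag{9}$$
The bound (9) follows from (1) and (4). By (4), the second inclusion in (8) fails with probability at most $C/n$.

For the first inclusion, note that $\log N\le d\log L+O(1)$. Choose $\kappa'_\phi$ with $1/\kappa'_\phi-1/\kappa_\phi$ positive and small enough. Then, for a fixed $\varepsilon'>0$ and all $\phi$,
$$\kappa'_\phi ab\ge\sqrt{2d_\phi\log L}+\sqrt{2\log N}+2\varepsilon'\sqrt{\log L}.$$
For the $\phi$ supplied by Lemma 5, $\lambda_{j,n}(t_i)^2\le2d_\phi\log L+O(\log n)$. So at each $t_i$, the mean response of some filter exceeds the threshold by at least $\sqrt{2\log N}+\varepsilon'\sqrt{\log L}$. A union bound over $i$ proves (8).

**(a)** Apply (8) to $y_l^+$ and (9) to $z_l^-$. Since $b\ge C_*l\sqrt{\log N}$ and $n^{1/4}=o(b)$, the bound in (9) is eventually at most $c_1b/(2l)$. With probability tending to one, the conditional probability of these two events given $y$ is at least $1/2$. In that case (2) gives, for every $i$,
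$$\mathcal E(t_i)\ge\frac{w_{jnl}\,e^{c_1^2b^2/(16l^2)}}{Cn^dN}\ge\frac{w_{jnl}\,e^{c_1^2b^2/(32l^2)}}{Cn^d}=:K .$$
Here $K\to\infty$, because $b^2\ge\varepsilon^2\log L$. By (3), with probability at least $1-1/K$ no null point has $\mathcal E\ge K$. By (G), every copy is then detected by a kept point with $\mathcal E\ge K\ge1/\alpha$. Both rules report these points.

**(b)** Put $S=S_{j,n}(y)$. The third rule reports a maximal $\delta$-separated subset of
$$\{t\in S:\ T_t(y)>\sqrt{2\log|S|}+n^{1/4}\}.$$
Suppose (8) and (9) hold with $a=1$. Then $N\le|S|\le Cn^dN$. By (2), the displayed set contains no null point. It contains every $t_i$, because $c_1b-2\sqrt{2\log N}\ge c_1b/2$ and $n^{1/4}=o(b)$. By (G), $R=D=N$.

**(c)** We have $b^{**}\ge\sqrt{2d\log L}/\kappa$. So we can choose $\beta\le1/2$ such that, for $N\le L^\beta$, $C_*\sqrt{\log N}\le b^{**}$ and no $\phi$ with $d_\phi=0$ attains $b^{**}$. By passing to subsequences, assume that one $\phi$ attains $b^{**}$.

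As in the proof of Theorem 2(b), there are a finite $X_0$ and a fixed $\varepsilon'>0$ with
$$\mu:=b\|x_0\|_{W_\phi}\le(1-\varepsilon')\Sigma,\qquad \Sigma:=\sqrt{2d_\phi\log L}+\sqrt{2\log N}.$$
Occupy a uniformly chosen set of $m=\lfloor N/k\rfloor$ slots. The set $v+W_\phi$ contains $W$ and is the same for all slots $v$. Let the procedure observe all of it, which can only help.

The Cameron–Martin variables $\xi_v$ of the slots are then translates of one another, each of variance $\mu^2$. Fix a small $\eta>0$. Approximating $\xi_v/\mu$ by a variable $z(g_v)$ and using mixing, choose $H$ so large that all their correlations lie in $[-\eta,\eta]$.

We use the following consequence of Slepian's inequality. The maximum of $r$ jointly Gaussian standard normal variables with correlations at most $\eta$ stochastically dominates $\sqrt\eta Z_0+\sqrt{1-\eta}\max_{1\le i\le r}Z_i$, where the $Z_i$ are independent standard normal.

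Apply this to $\xi_v/\mu$ over the $\asymp L^{d_\phi}$ empty slots, and to $-\xi_v/\mu$ over the $m$ occupied slots. With probability tending to one, some empty slot $v$ and some occupied slot $v'$ satisfy
$$\xi_v-\xi_{v'}\ge(1-\eta)\mu\Sigma .$$
Moving the cluster from $v'$ to $v$ changes the log-likelihood by
$$\xi_v-\xi_{v'}-\tfrac12\operatorname{Var}(\xi_v-\xi_{v'})\ge(1-\eta)\mu\Sigma-(1+\eta)\mu^2 .$$
This is positive if $\eta$ is small in terms of $\varepsilon'$. So maximum likelihood finds the occupied set with probability tending to zero.

Under the uniform prior, no estimator finds that set with higher probability. On the event $R=D=N$, the reports determine it. Hence the prior average of $\mathbb P(R=D=N)$ tends to zero. ∎

## 9. Identifiability and the constants

**The template condition of [1] implies (I).** Proposition 4.2 of [1] assumes $a_V>0$ and $\chi_V(\delta)<1$. By the definition of $\chi_V(\delta)$ there and the triangle inequality, every null point $t$ satisfies
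$$\|P_Vx(t+\cdot)\|_2\le\chi_V(\delta)\sup_ib_i\|P_Vu_i\|_2 .$$
At $t=\tau_i$, the left side equals $b_i\|P_Vu_i\|_2$. Take two configurations as in (I), and let $a^*$ be the supremum of $b_i\|P_Vu_i\|_2$ over both. Each centre of one is null for the other. Hence $a^*\le\chi_V(\delta)a^*$, and both are empty.

**A simple sufficient condition.** Condition (I) holds for every $\delta$ if each template has connected support and $\int t\,u(t)^2dt=0$. The copies are then the restrictions of $x$ to the connected components of its support, and each determines its own centre.

**When single copies determine $\kappa$.** Assume (R). If $1/f$ is a polynomial, as for white noise, then distinct copies are orthogonal for the norm (7). In that case $\kappa=\min_{\mathcal U}\|u\|_{\mathbb R^d}$, the matched-filter signal-to-noise ratio.

**Clusters can be much harder than single copies.** Let $u\ge0$ be a smooth radial template, and put $\omega_0=(\pi/s)e_1$. Then $\hat u(\omega_0)>0$, because $|\omega_0\cdot t|<\pi/2$ on the support of $u$. Take
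$$1/f=(1+\|\omega\|^2)^d+M\varrho(\omega),$$
where $\varrho\ge0$ is smooth, even, positive at $\pm\omega_0$, and supported within distance $\eta$ of these points. Then (R) holds. Two unit copies at $0$ and $se_1$ multiply $\hat u$ by $1+e^{-is\omega_1}$, whose modulus is at most $s\eta$ on the support of $\varrho$. By (7),
$$\limsup_{M\to\infty}\ \kappa/\|u\|_{\mathbb R^d}\le s\eta .$$
So the single-copy value can understate the threshold by an arbitrarily large factor.

**When the logarithmic order is not necessary.** Suppose $z$ is a field with continuous covariance. If $\|x\|_{W_\phi}<\infty$, then $x(t)=\mathbb E[\xi z(t)]$ almost everywhere on $W_\phi$, and the right side is continuous. Suppose every template has an essential discontinuity inside the open ball. Then every $\kappa_\phi$ is infinite, and $b^*=0$. Under (I) and $\Lambda\to\infty$, Theorem 2(a) then gives power tending to one at $b^2=\varepsilon\Lambda$, for every fixed $\varepsilon>0$.
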